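\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{The Weinrib--Halperin exponent at the boundary of the critical Ising model}
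\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical Ising model on a diagonal half-plane of the square lattice, with boundary spins given by the signs of a stationary Gaussian sequence whose covariance is convex and decays like $|n|^{-a}$. For every $0<a<1$, we prove that a bias $t$ added to the sequence becomes visible at the length $t^{-2/a+o(1)}$. This is the Weinrib--Halperin relation $\nu=2/a$ for surface disorder. We deduce that the mean surface magnetization in a box of size $L$, with plus spins on the other three sides, is $L^{-1+a/2+o(1)}$. For $a\geq1$, both exponents are those of the free boundary. The proof is non-perturbative and rests on an exact description of the lattice fermion, for arbitrary boundary spins, by a positive harmonic function.
\end{abstract}

According to the Harris criterion \cite{Harris}, weak independent disorder in $d$ dimensions changes a critical point with correlation length exponent $\nu_0$ when $\nu_0<2/d$. Weinrib and Halperin \cite{WH} extended the criterion to disorder whose covariance decays like $|x|^{-a}$ with $a<d$. They argued that such disorder is relevant when $\nu_0<2/a$, and they also predicted the exponent of the new critical point:
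$$
\nu=\frac2a .
$$
This is one of very few exact values proposed for systems with relevant disorder. For the planar Ising model with correlated random bonds, it is supported by renormalization group expansions in $2-a$ \cite{RS,DFBH}.

The two inequalities contained in this prediction are of unequal difficulty. Bounds of the type $\nu\geq2/a$ come from a change of measure, in the spirit of \cite{CCFS,AW}; see \cite{MS} for Gaussian percolation. For the opposite bound, one has to show that the disorder at small scales never screens the system so well that it stops responding to the disorder at large scales. The equality is known for level sets of the Gaussian free field on metric graphs, where special identities are available \cite{DPR}. To our knowledge, it has not been proved in any setting for the Ising model on a planar lattice with the disorder confined to its boundary, nor for isotropic bond disorder.

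The same reasoning applies to disorder on a surface \cite{DN}. At the free boundary of the critical planar Ising model, a uniform boundary field $t$ is felt at the length $t^{-2}$, so that $d=1$ and $\nu_0=2$. Independent boundary disorder is therefore marginal. Cardy \cite{Cardy} predicted that it only produces logarithmic corrections, in agreement with the numerical study \cite{PBTI}. Correlations with $a<1$ should instead be relevant, and the Weinrib--Halperin relation then says that the scaling dimension of the boundary spin moves from $\frac12$ to $1-\frac a2$. The rigorous results we know of concern other regimes, such as independent boundary spins at low temperature \cite{ENS} and weak independent bond disorder at criticality \cite{OAI}.

We prove the surface prediction in the whole range of $a$. The boundary spins are $\tau_j=\sgn(\xi_j+t)$, where $\xi$ is a centered Gaussian sequence with covariance such as $(1+|n|)^{-a}$. Let $L_M(t)$ be the size of the smallest box in which these spins favor plus over minus surroundings by a mean free energy of at least $M$. Let $m(L)$ be the mean surface magnetization at $t=0$ in a box of size $L$ with plus surroundings. Theorem \ref{thm: main} and Corollary \ref{cor: mag} state that, for $0<a<1$ and every $M>0$,
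$$
L_M(t)=t^{-\frac2a+o(1)},\qquad m(L)=L^{-1+\frac a2+o(1)} .
$$
For $a\geq1$, they give the free exponents $L_M(t)=t^{-2+o(1)}$ and $m(L)=L^{-1/2+o(1)}$. The problem for bulk disorder is not addressed here.

Our tool is the function $H=\Im\int F^2$ associated with a fermionic observable $F$, which goes back to Smirnov \cite{Smirnov} and Chelkak--Smirnov \cite{CS}. Izyurov \cite{Izy} showed that in the scaling limit with fixed and free boundary arcs, $H$ is a positive combination of the harmonic measures of the free arcs. We find that along a diagonal boundary, the lattice model with arbitrary boundary spins solves a continuous problem of this type exactly, with one free arc per lattice step. Consequently, the squared influence of a boundary spin is governed by an elliptic equation, whose drift measures how far the boundary conditions are from free ones.

This leads to the following argument. Consider the Efron--Stein bound on the variance of the observable at a given scale. If it is small, then the observable is concentrated, so by symmetry the boundary looks free. In that case the drift is small, and the Efron--Stein sum is passed on to larger scales almost without loss. Hence this sum cannot decay like a power of the scale. On the other hand, it is at most $L^{-a/2+o(1)}$ times the response to the bias. This last step follows the pattern of variance inequalities for multiscale Gaussian fields in \cite{DM,Mui}.

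Section \ref{sec: obs} constructs the observable. Section \ref{sec: infl} contains deterministic estimates on the influence of boundary spins. The disorder enters in Section \ref{sec: disorder}, where the main theorem is stated and proved, and Section \ref{sec: mag} treats the magnetization. Several classical facts about the Ising model are explained in the Appendix.

\section{The observable for arbitrary boundary spins}
\label{sec: obs}

We work on the graph with vertices $j+\frac{1+i}2n$, $j\in\Z$, $n\in\Z_{\geq0}$, two vertices being adjacent if they are at distance $1/\sqrt2$. This is a half of the square lattice, cut along a diagonal. A spin configuration has the weight $\exp[\beta\sum_{u\sim u'}\sigma_u\sigma_{u'}]$, where $\beta$ is critical, $\sinh2\beta=1$. The spins at the boundary vertices $j\in\Z$ are frozen, and we denote them by $\tau_j$. A \emph{wall} of $\tau$ is an integer $j$ with $\tau_{j-1}\neq\tau_j$.

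For a finite set $S\subset\Z$ of even size, let $Z(S)$ be the partition function with the set of walls $S$, divided by the one with no walls. To be precise, we take this ratio on a cylinder with a free top, and send first its height and then its circumference to infinity. One has (see the Appendix)
\begin{equation}
\label{eq: pf}
Z(S)=\Pf[A_{k-j}]_{j,k\in S},\qquad
A_n=\frac1\pi\int_0^\pi\tan\frac{\pi-p}4\,\sin(np)\,dp ,
\end{equation}
and integration by parts gives $A_n=\frac1{\pi n}+O(n^{-2})$. A boundary spin has two neighbors, so flipping it changes $Z$ by a factor of at most $e^{4\beta}$. In particular, $Z(S)>0$.

Let $\cS$ be the set of sequences $\tau\in\{\pm1\}^\Z$ equal to $+1$ near $-\infty$ and to $-1$ near $+\infty$. The set $\rho$ of walls of $\tau\in\cS$ is finite and has odd size. Put
$$
Z_j=Z(\rho\bigtriangleup\{j\}),\qquad u_j=\tau_{j-1}Z_j,\qquad v_j=\tau_jZ_j .
$$
Thus $Z_j$ corresponds to the boundary spins obtained from $\tau$ by flipping those in $[j,\infty)$, and $Z_j=O(1/|j|)$ as $|j|\to\infty$. For $z=x+iy$ in the upper half-plane $\H$, the \emph{observable} is
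\begin{equation}
\label{eq: obs}
F_\tau(z)=\frac1\pi\sqrt{-\tan\pi z}\;G_\tau(z),\qquad G_\tau(z)=\sum_{j\in\Z}\frac{u_j}{z-j},
\end{equation}
with the principal branch of the root. It is purely imaginary on the intervals $I_j=(j,j+\frac12)$ and real on the intervals $J_j=(j+\frac12,j+1)$.

We write $\omega(z,\cdot)$ for the harmonic measure in $\H$, and $\D=\pa_y+i\pa_x$, so that $\D\,\Im\Phi=\Phi'$ for holomorphic $\Phi$. For a finite interval $B\subset\Z$, let $\hat B$ be the real interval $[\min B,\max B+1]$. Primes refer to a second sequence $\tau'\in\cS$. Until Section \ref{sec: disorder}, the constants $c,C>0$ are absolute unless indicated otherwise.

\begin{proposition}
\label{prop: H}
Let $\tau\leq\tau'$ be elements of $\cS$ that agree outside a finite interval $B$. There is a bounded harmonic function $H_{\tau\tau'}$ in $\H$, tending to zero at infinity, such that $\D H_{\tau\tau'}=F_\tau F_{\tau'}$. Its boundary values $h$ are constant on each $I_j$ and each $J_j$, and
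\begin{equation}
\label{eq: bv}
h\geq\sum_jZ_jZ'_j\one_{I_j},\qquad\text{with equality outside }\hat B .
\end{equation}
If $\tau$ and $\tau'$ differ exactly at one site $k$, then $h=2Z_kZ'_k$ on $J_k$. If $\tau=\tau'$, then
\begin{equation}
\label{eq: H}
H_\tau:=H_{\tau\tau}=\sum_jZ_j^2\,\omega(\cdot,I_j).
\end{equation}
\end{proposition}

\begin{rem}
The function $F_\tau$ has inverse square root singularities at the two ends of each $I_j$, with coefficients of equal modulus and a relative sign prescribed by $\tau$. This is the boundary value problem of \cite[Section 2]{Izy}, with infinitely many free arcs $I_j$. Here it holds without passing to a scaling limit.
\end{rem}

\begin{lemma}
\label{lem: linear}
For all $j\in\Z$, one has $G_\tau(j+\frac12)=-\pi v_j$.
\end{lemma}

\begin{proof}
Expand the Pfaffian indexed by $j$ followed by the points of $\rho$ along its first row. It vanishes if $j\in\rho$, and equals $\tau_{j-1}Z_j$ otherwise. The expansion is $\sum_{k\in\rho}A_{k-j}u_k$. Hence, for all $j$,
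\begin{equation}
\label{eq: superpos}
u_j=\sum_{k\in\rho}(A_{k-j}+\one_{j=k})u_k,\qquad v_j=\sum_{k\in\rho}(A_{k-j}-\one_{j=k})u_k .
\end{equation}
By linearity and translation invariance, it suffices to treat $\rho=\{0\}$. In this case, the following identities hold in $L^2(0,2\pi)$:
$$
\sum_ju_je^{-ijp}=1+i\tan\tfrac{\pi-p}4,\quad
\sum_jv_je^{-ijp}=-1+i\tan\tfrac{\pi-p}4,\quad
\sum_j\frac{e^{-ijp}}{j+\frac12}=\pi e^{-i\frac{\pi-p}2}.
$$
The product of the first and the third functions is $-\pi$ times the second one, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: H}]
Put $s_j=\tau_j\tau'_j$. We claim that
\begin{equation}
\label{eq: product}
F_\tau F_{\tau'}=\frac1\pi\sum_jZ_jZ'_j\left(\frac{s_j}{z-j-\frac12}-\frac{s_{j-1}}{z-j}\right).
\end{equation}
Both sides are meromorphic in the plane with simple poles, and by Lemma \ref{lem: linear} their residues agree. On the circles $|z|=n+\frac14$, the function $\tan\pi z$ is bounded uniformly in $n$, and both sides tend to zero because $(Z_j),(Z'_j)\in\ell^2$. This proves (\ref{eq: product}).

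Let $h$ be the step function that vanishes at $-\infty$ and jumps by $s_{j-1}Z_jZ'_j$ at $j$ and by $-s_jZ_jZ'_j$ at $j+\frac12$. Let $H_{\tau\tau'}$ be its Poisson integral. Since $\D\,\omega(z,(b,\infty))=-\frac1{\pi(z-b)}$, we get $\D H_{\tau\tau'}=F_\tau F_{\tau'}$. The last two assertions are immediate, and the decay at infinity will follow from (\ref{eq: bv}).

It remains to prove (\ref{eq: bv}), for which we combine random currents with planarity, as in \cite{Lis}. The two jumps at the ends of $I_j$ cancel unless $j\in\rho\bigtriangleup\rho'$. Hence each value of $h$ involves finitely many partition functions, and we may work on a large finite cylinder. There, $Z(S)$ is the correlation of the spins of $S$ in the dual planar ferromagnet, and the possible walls $j$ are dual vertices lying in cyclic order on one face.

Consider pairs of currents on the dual graph with sources $\rho\bigtriangleup\rho'$ and $\emptyset$. Restrict their normalized weights to the event that exactly one cluster $\mathcal C$ of the sum contains an odd number of points of $\rho$, and call the resulting measure $\mu$. The switching lemma \cite{Aiz} says that
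$$
Z_jZ'_j=\mu(j\in\mathcal C)\qquad\text{for every }j .
$$
Thus $h=\int X\,d\mu$, where $X$ jumps by $s_{j-1}$ at $j$ and by $-s_j$ at $j+\frac12$, for $j\in\mathcal C$ only.

Let $j_1<\dots<j_m$ be the boundary points of $\mathcal C$. Every other cluster contains an even number of points of $\rho$ and of $\rho\bigtriangleup\rho'$, hence also of $\rho'$. By planarity, its boundary points lie in a single cyclic gap between the $j_l$. Therefore each gap contains an even number of walls of $\tau$, which means that
$$
\tau_{j_l}=\tau_{j_{l+1}-1}\quad(1\leq l<m),\qquad\tau_{j_m}=-\tau_{j_1-1}.
$$
The same holds for $\tau'$. As $\tau\leq\tau'$, the second relation forces $s_{j_1-1}=s_{j_m}=1$, while the first one gives $s_{j_l}=s_{j_{l+1}-1}$. Summing the jumps, we find that $X=1$ on each $I_{j_l}$, that $X=1-s_{j_l}\geq0$ between $I_{j_l}$ and $I_{j_{l+1}}$, and that $X=0$ elsewhere. Finally, if $s_{j_l}=-1$, then both $j_l$ and $j_{l+1}-1$ belong to $B$, so the corresponding gap lies in $\hat B$. This proves (\ref{eq: bv}).
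\end{proof}

Let $d$ be the distance in the hyperbolic metric $|dz|/y$. We say that a function $f\geq0$ on $\H$ has the \emph{Harnack property} if $f(z)\leq e^{Cd(z,z')}f(z')$ for all $z,z'$, with an absolute constant $C$. This property is preserved by sums, minima and expectations. Positive harmonic functions have it, since they satisfy $y|\nabla H|\leq H$. Hence the \emph{normalized observable}
$$
\psi_\tau=F_\tau\sqrt{y/H_\tau}
$$
obeys
\begin{equation}
\label{eq: psi}
|\psi_\tau|\leq1,\qquad y\,\pa_y\log H_\tau=\Re\psi_\tau^2,\qquad y|\nabla\psi_\tau|\leq C,
\end{equation}
the last bound following from Cauchy's estimate for $F_\tau$. The boundary looks free from the points where $\psi_\tau$ is small, in the sense that $H_\tau$ is nearly constant there.

At the midpoint of $I_k$ we have $\pa_yH_\tau=F_\tau^2\leq0$. Computing this derivative from (\ref{eq: H}) gives
\begin{equation}
\label{eq: hopf}
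\sum_j\frac{Z_j^2}{1+(j-k)^2}\leq CZ_k^2 .
\end{equation}

\section{Influence of boundary spins}
\label{sec: infl}

Given $\tau\leq\tau'$ in $\cS$, we abbreviate $F_\tau,F_{\tau'}$ to $F_0,F_1$, and $H_\tau,H_{\tau\tau'},H_{\tau'}$ to $H_{00},H_{01},H_{11}$. The last three functions are positive. Define
$$
w=\frac{H_{01}}{H_{00}},\qquad q=\frac{H_{01}}{\sqrt{H_{00}H_{11}}},\qquad
\delta=\frac{H_{01}^2}{H_{00}}-H_{11},\qquad\theta=\sqrt{\delta/H_{11}}=\sqrt{q^2-1}.
$$
We show in the next lemma that $\delta\geq0$. Let $\tau^{k,\pm}$ be the sequence $\tau$ with the spin at $k$ set to $\pm1$. The function $\theta$ of the pair $\tau^{k,-}\leq\tau^{k,+}$ is denoted by $\theta_k$. It measures the influence of the spin at $k$.

\begin{lemma}
\label{lem: pde}
The function $\delta$ is non-negative, and there is a vector field $b$ such that
\begin{equation}
\label{eq: pde}
\Delta\delta=b\cdot\nabla\delta,\qquad|b|\leq2|\psi_\tau|^2/y .
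\end{equation}
Moreover:
\begin{enumerate}
\item $\delta$ and $\theta$ have the Harnack property, and $|\psi_\tau-\psi_{\tau'}|\leq C\theta$;
\item $\delta(z)\geq c\,e^{-3d(z,z')}\delta(z')$ for all $z,z'\in\H$;
\item $\theta_k(k+i)\geq c$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tilde F=F_1-wF_0$. Differentiating the definitions gives
\begin{equation}
\label{eq: grad}
\D\delta=-\tilde F^2,\qquad H_{00}\,\D w=F_0\tilde F,\qquad
\Delta\delta=2H_{00}|\nabla w|^2=\frac{2|F_0|^2}{H_{00}}|\nabla\delta| .
\end{equation}
This is (\ref{eq: pde}), with $b$ parallel to $\nabla\delta$. For every real $\lambda$, we have
$$
\delta\geq2\lambda H_{01}-\lambda^2H_{00}-H_{11}.
$$
If $\lambda=Z'_j/Z_j$, then by (\ref{eq: bv}) the boundary values of the right-hand side are non-negative on $J_{j-1}\cup I_j\cup J_j$. It also tends to zero at infinity. So $\liminf\delta\geq0$ at every point of $\R\cup\{\infty\}$. Since $b$ is locally bounded, the strong minimum principle gives $\delta\geq0$.

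As $|b|\leq2/y$, the Harnack inequality and the interior estimates \cite[Theorems 8.20 and 9.11]{GT}, applied in the disc of radius $y/2$ around $z$, give $y|\nabla\delta|\leq C\delta$. Thus $\delta$ and $\theta$ have the Harnack property. Furthermore,
$$
|\psi_{\tau'}-q\psi_\tau|^2=y|\tilde F|^2/H_{11}=y|\nabla\delta|/H_{11}\leq C\theta^2,
$$
and $0\leq q-1\leq\theta$. This proves the first clause.

For the second one, let $g(z)=\int_{d(z,z')}^\infty e^{-2s}(\sinh s)^{-1}ds$. The formula for the hyperbolic Laplacian of a radial function gives $\Delta g=2|\nabla g|/y$, so $g$ is a subsolution of (\ref{eq: pde}). It tends to zero as $d(z,z')\to\infty$, and $\delta\geq c\,\delta(z')g$ on the circle $d(z,z')=1$. By the maximum principle, this inequality persists outside the circle, where $g\geq ce^{-3d(z,z')}$. Inside the circle we use the Harnack property.

For the third clause, take $z=k+\frac34+iy$ with $y\leq\frac14$. Proposition \ref{prop: H} gives $H_{01}(z)\geq Z_kZ'_k$, whereas (\ref{eq: hopf}) gives $H_{00}(z)\leq CyZ_k^2$ and $H_{11}(z)\leq CyZ_k'^2$. Hence $q(z)\geq2$ when $y$ is a small absolute constant, and the Harnack property finishes the proof.
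\end{proof}

\begin{rem}
The passage from $F_1$ to $\tilde F$ is a Moutard transformation, see \cite{GN}. The inequality $H_{01}^2\geq H_{00}H_{11}$ is akin to the space-like property of s-embeddings \cite{Chelkak}. The next lemma says that the influence of an interval is, up to a constant, at most what it would be at a free boundary. For spin expectations, a statement of this kind is the inequality of Ding, Song and Sun \cite{DSS}.
\end{rem}

\begin{lemma}
\label{lem: local}
Let $\tau,\tau'\in\cS$, not necessarily ordered. If they agree outside a finite interval $B$, then
\begin{equation}
\label{eq: block}
|\psi_\tau(z)-\psi_{\tau'}(z)|^2\leq C\omega(z,\hat B).
\end{equation}
If $\tau'=\pm\tau$ on $\{p,\dots,p'\}$, then, with the corresponding sign,
\begin{equation}
\label{eq: window}
|\psi_{\tau'}(z)\mp\psi_\tau(z)|^2\leq C\omega(z,\R\setminus[p,p']).
\end{equation}
\end{lemma}

\begin{proof}
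For (\ref{eq: block}), we may assume that $\tau\leq\tau'$, by comparing both sequences with their maximum. Put $f=\log q\geq0$, $P=|F_0|^2/H_{00}$ and $Q=|F_1|^2/H_{11}$. Then $|\nabla f|\leq P+Q$, and
$$
\Delta f=\tfrac12(P^2+Q^2)-q^{-2}PQ\geq\tfrac14(1-e^{-2f})|\nabla f|^2 .
$$
Define $\phi$ by $\phi(0)=0$ and $\phi'(s)=\exp[-\frac14\int_0^s(1-e^{-2s'})ds']$. This function is increasing and bounded, and $\phi(f)$ is subharmonic.

Outside $\hat B$, we have $q\to1$ on each $I_j$ by (\ref{eq: bv}). On each $J_j$ outside $\hat B$, the functions $H_{00},H_{01},H_{11}$ vanish, and their normal derivatives $F_0^2,F_0F_1,F_1^2$ are positive by Hopf's lemma. So $q\to1$ there as well. The maximum principle for bounded subharmonic functions, which allows countably many exceptional boundary points, yields $\phi(f)\leq\phi(\infty)\,\omega(\cdot,\hat B)$. Consequently, $\theta^2\leq C\omega(\cdot,\hat B)$ wherever $\omega(\cdot,\hat B)\leq c$. At such points (\ref{eq: block}) follows from Lemma \ref{lem: pde}, and elsewhere from $|\psi|\leq1$.

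If $\tau'=\tau$ on $\{p,\dots,p'\}$, we get (\ref{eq: window}) by applying (\ref{eq: block}) once on each side of this interval. For the other sign, let $\tau^{(n)}\in\cS$ be equal to $-\tau$ on $[-n,n)$ and to $\tau$ elsewhere. It suffices to show that $\psi_{\tau^{(n)}}\to-\psi_\tau$. For large $n$, the walls of $\tau^{(n)}$ are $\rho\cup\{-n,n\}$. By (\ref{eq: pf}), $u^{(n)}_k=-A_{2n}u_k+O(n^{-2})$ for $k\in\rho$, and $u^{(n)}_{\pm n}=O(n^{-1})$. Then (\ref{eq: superpos}) shows that $u^{(n)}/A_{2n}$ is bounded in $\ell^2$ and converges to $-u$ pointwise. The claim now follows from (\ref{eq: obs}) and (\ref{eq: H}).
\end{proof}

Where the boundary looks free, the drift in (\ref{eq: pde}) is small and $\theta^2$ is almost superharmonic. To make this precise, fix $0<\eps\leq\frac12$ and put
$$
\Gamma(x;r,R)=\left\{z\in\H:\ \Im z\geq r,\quad\Im z\geq\tfrac\eps8|z-x|,\quad|z-x|\leq4R\right\}.
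$$

\begin{lemma}
\label{lem: transport}
Let $\tau\leq\tau'$ and $0<r\leq R$, and let $X\subset[x_0-\frac R4,x_0+\frac R4]$ be measurable. Suppose that $|\psi_\tau|,|\psi_{\tau'}|\leq\eps/10$ on $\Gamma(x;r,R)$ for every $x\in X$. Then
$$
\theta^2(x_0+iR)\geq c_\eps\left(\frac rR\right)^{2\eps}\frac1R\int_X\theta^2(x+ir)\,dx .
$$
\end{lemma}

\begin{proof}
Consider
$$
g(z)=\left(\frac y{|z|^2}\right)^{1+\eps}-\frac\eps8|z|^{-1-\eps}-(4R)^{-1-\eps}.
$$
Since $y/|z|^2$ is harmonic, at most $|z|^{-1}$, and has gradient of length $|z|^{-2}$, we have $\Delta g\geq\frac\eps2|z|^{-3-\eps}$ and $|\nabla g|\leq3|z|^{-2-\eps}$. Where $g>0$, we have $y\geq\frac\eps8|z|$ and $|z|\leq4R$, and hence $\Delta g\geq\frac{\eps^2}{48y}|\nabla g|$. By assumption, $|b|\leq\frac{\eps^2}{50y}$ on $\Gamma(x;r,R)$ for $x\in X$. Therefore the positive part $g_+(\cdot-x)$ is a weak subsolution of (\ref{eq: pde}) in $\{y>r\}$, and so is
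$$
V(z)=\int_X\delta(x+ir)\,g_+(z-x)\,dx .
$$
The function $V$ has bounded support. On the line $y=r$, we have $g_+(z-x)\leq r^{-1-\eps}\one_{|z-x|\leq8r/\eps}$, so the Harnack property gives $V\leq C_\eps r^{-\eps}\delta$ there. By the weak maximum principle \cite[Theorem 8.1]{GT}, the same holds above this line. For $x\in X$,
$$
g(x_0+iR-x)\geq\left((\tfrac{16}{17})^2-\tfrac18-\tfrac14\right)R^{-1-\eps}\geq\tfrac12R^{-1-\eps},
$$
whence $\delta(x_0+iR)\geq c_\eps r^\eps R^{-1-\eps}\int_X\delta(x+ir)dx$. It remains to divide by $H_{11}(x_0+iR)$. By (\ref{eq: psi}), for $x\in X$ this quantity is at most $CH_{11}(x+iR)\leq C(R/r)^\eps H_{11}(x+ir)$.
\end{proof}

We now compare $\theta_k$ with a thermodynamic quantity. Let $\Lambda_L$ be the set of vertices $u$ with $|\Re u|<L$ and $0<\Im u<L$. Freeze the spins at $-L,\dots,L$ to $\tau$, and all the other spins outside $\Lambda_L$ to $\pm1$. Keep the edges that have an endpoint in $\Lambda_L\cup\{-L,\dots,L\}$, and denote the partition function by $\cZ_L^\pm(\tau)$ and the expectation by $\langle\cdot\rangle_L^{\tau,\pm}$. The \emph{free energy difference} is
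$$
T_L(\tau)=\log\frac{\cZ_L^+(\tau)}{\cZ_L^-(\tau)} .
$$
For $|k|\leq L$, let $Y_k=e^{2\beta(\sigma_u+\sigma_{u'})}$, where $u,u'$ are the two neighbors of $k$. Then
\begin{equation}
\label{eq: dT}
\pa_kT_L:=T_L(\tau^{k,+})-T_L(\tau^{k,-})=\log\frac{\langle Y_k\rangle_L^{\tau^{k,-},+}}{\langle Y_k\rangle_L^{\tau^{k,-},-}}\geq0
\end{equation}
by the FKG inequality. Thus $T_L$ is odd and increasing. It also satisfies (see the Appendix)
\begin{equation}
\label{eq: logL}
|T_L|\leq C\log L,\qquad L\geq2 .
\end{equation}

\begin{proposition}
\label{prop: compare}
If $\tau\in\cS$ equals $-1$ on $(L,\infty)$ and $|k|\leq L$, then
$$
\int_1^\infty\theta_k(L+ir)\,\frac{dr}r\leq C\,\pa_kT_L(\tau).
$$
\end{proposition}

\begin{proof}
We may assume that $\tau=\tau^{k,-}$, and we put $\tau'=\tau^{k,+}$. For $j>L$, the ratio $w_j=Z'_j/Z_j$ is a limit of expectations of $Y_k$, with the boundary spins equal to $\tau$ to the left of $j$ and to $+1$ from $j$ on. By FKG, $w_j$ is non-increasing in $j$. By FKG and the Markov property, it lies between the two expectations in (\ref{eq: dT}). Hence
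$$
\sum_{j>L}|w_{j+1}-w_j|\leq C\,\pa_kT_L .
$$
We will show that if $r\geq1$ is a power of two, $z_r=L+ir$ and $L+2r\leq j<L+4r$, then
\begin{equation}
\label{eq: increment}
|w_{j+1}-w_j|\geq c\,\theta_k(z_r)/r .
\end{equation}
Summing over $j$ and $r$ and using the Harnack property then proves the proposition.

We first bound $H_\tau$ near $j$. Let $\tau^*\in\cS$ have a single wall, at $L+1$. From (\ref{eq: pf}) and (\ref{eq: H}), we get $H_{\tau^*}(j+i)\leq Cr^{-2}$ and $H_{\tau^*}(j+ir)\geq c/r$. As $\tau$ and $\tau^*$ agree on $(L,\infty)$, (\ref{eq: psi}) and (\ref{eq: block}) give $|y\,\pa_y\log(H_\tau/H_{\tau^*})|\leq C\sqrt{y/r}$ at the point $j+iy$. Integrating over $1\leq y\leq r$, we obtain $H_\tau(j+i)\leq CH_\tau(z_r)/r$. By (\ref{eq: H}), it follows that
\begin{equation}
\label{eq: F0}
F_0(x)^2=\pa_yH_{00}(x)\leq CH_{00}(z_r)/r\qquad\text{on the middle half of }J_j .
\end{equation}

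On $J_j$, the functions $H_{00},H_{01},H_{11}$ vanish, so they extend by odd reflection. The functions $F_0,F_1$ are real, analytic and non-zero there. Put $W=F_1/F_0=G_{\tau'}/G_\tau$. For $x\in J_j$, we have $w(x+iy)=W(x)+O(y^2)$, and therefore $\tilde F(x+iy)=iyF_0(x)W'(x)+O(y^2)$. Since $\delta$ vanishes on $J_j$, (\ref{eq: grad}) gives
$$
\delta(x+iy)\leq\tfrac13F_0(x)^2W'(x)^2y^3+O(y^4).
$$
On the other hand, $\delta(x+iy)\geq c(y/r)^3\delta(z_r)$ by the second clause of Lemma \ref{lem: pde}, and $\delta(z_r)>0$ by the third. Letting $y\to0$, we find that $F_0^2W'^2\geq c\,\delta(z_r)r^{-3}$ on $J_j$. In particular, $W$ is monotone on $J_j$. On the middle half, (\ref{eq: F0}) gives
$$
|W'|\geq\frac cr\sqrt{\frac{\delta(z_r)}{H_{00}(z_r)}}\geq\frac cr\,\theta_k(z_r),
$$
where we used $H_{00}\leq e^{8\beta}H_{11}$. By Lemma \ref{lem: linear} and (\ref{eq: obs}), the limits of $W$ at the two ends of $J_j$ are $v'_j/v_j=w_j$ and $u'_{j+1}/u_{j+1}=w_{j+1}$. This proves (\ref{eq: increment}).
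\end{proof}

\section{The crossover length}
\label{sec: disorder}

Let $(\xi_j)_{j\in\Z}$ be a centered stationary Gaussian sequence with covariance $K(n)=\E\,\xi_0\xi_n$. We assume that, for some $a>0$,
\begin{equation}
\label{eq: cov}
K(n)\asymp(1+|n|)^{-a},\qquad K\text{ is convex on }\Z_{\geq0},\qquad K(0)-2K(1)+K(2)>0 .
\end{equation}
The basic example is $K(n)=(1+|n|)^{-a}$. From now on, constants may depend on $K$, and we write $\alpha=\min(a,1)$. Given a bias $t\geq0$, the boundary spins are $\tau_j=\sgn(\xi_j+t)$. Define
$$
\Theta_L(t)=\E\,T_L(\tau),\qquad L_M(t)=\min\{L\geq2:\ \Theta_L(t)\geq M\}.
$$
The function $\Theta_L$ is increasing and $\Theta_L(0)=0$. The \emph{crossover length} $L_M(t)$ is the finite-size correlation length associated with the bias.

\begin{theorem}
\label{thm: main}
Assume (\ref{eq: cov}). Then, for every $M>0$,
$$
L_M(t)=t^{-\frac2\alpha+o(1)}\qquad\text{as }t\downarrow0 .
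$$
More precisely,
\begin{equation}
\label{eq: upper}
\Theta_L'(t)\leq CL^{\frac\alpha2}\log L\qquad\text{for all }t\geq0,\ L\geq2,
\end{equation}
and for all $M,\eta>0$ there is $L_0$ such that
\begin{equation}
\label{eq: lower}
\Theta'_L(t)\geq L^{\frac\alpha2-\eta}\qquad\text{whenever }L\geq L_0,\ 0\leq t\leq1\text{ and }\Theta_L(t)\leq M .
\end{equation}
\end{theorem}

\begin{rem}
(i) The substance of the theorem is (\ref{eq: lower}). The bound (\ref{eq: upper}) is an argument of the Aizenman--Wehr type, cf. \cite{AW,AP}.

\noindent(ii) The convexity of $K$ only serves to split $\xi$ into independent local pieces. The diagonal direction of the boundary is used through (\ref{eq: pf}).
\end{rem}

Let $\varphi$ be the density of $\xi_0$. The last condition in (\ref{eq: cov}) makes the finite-dimensional distributions of $\xi$ non-degenerate, see (\ref{eq: tents}) below. Differentiating Gaussian orthant probabilities, we get, for any deterministic $(h_k)$,
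\begin{equation}
\label{eq: russo}
\frac d{ds}\Big|_{s=0}\E\,T_L(\sgn(\xi+t+sh))=\varphi(t)\sum_{|k|\leq L}h_k\,\E[\pa_kT_L\mid\xi_k=-t].
\end{equation}
The choice $h\equiv1$ gives $\Theta'_L(t)$.

For the proof of (\ref{eq: lower}), fix $M$, a small $\eps>0$, a large $L$, and $t\in[0,1]$ with $\Theta_L(t)\leq M$. In the rest of this section, constants may depend on $\eps$ and $M$, but not on $L$ or $t$. Since $T_L$ only involves the spins in $[-L,L]$, we redefine $\tau_j$ to be $+1$ for $j<-L$ and $-1$ for $j>L$. Then $\tau\in\cS$.

By convexity, $K(n)=\sum_{l\geq1}\kappa_l(1-|n|/l)_+$, where $\kappa_l=l\,(K(l-1)-2K(l)+K(l+1))\geq0$. We may therefore write
\begin{equation}
\label{eq: tents}
\xi_j=\sum_{l\geq1}\sqrt{\kappa_l/l}\sum_{m=j}^{j+l-1}g_{l,m},\qquad\kappa_1>0,\qquad\sum_{l\geq n}\kappa_l\leq2K(\lfloor n/2\rfloor)\leq Cn^{-a},
\end{equation}
with independent standard Gaussian variables $g_{l,m}$. We sort them into \emph{groups}. For $1\leq2^n\leq L$, a group of \emph{level} $n$ consists of the $g_{l,m}$ with $2^n\leq l<2^{n+1}$ and with $m$ in a given dyadic interval of length $2^n$. All the remaining variables form a single group, of the next level. Let $\xi^\gamma$ be the contribution of a group $\gamma$ to the restriction of $\xi$ to $[-L,L]$. If $\gamma$ has level $n$, then $\xi^\gamma$ is supported in an interval $B_\gamma$ of at most $3\cdot2^n$ sites, and $\Var\xi^\gamma_k\leq C2^{-na}$. We discard the groups with $\xi^\gamma\equiv0$. The intervals $\hat B_\gamma$ of a given level have bounded overlap, so
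\begin{equation}
\label{eq: overlap}
\sum_\gamma\omega(z,\hat B_\gamma)\leq C\log L .
\end{equation}

We resample the group $\gamma$ continuously. With an independent copy $\tilde\xi^\gamma$ of $\xi^\gamma$, put
$$
\xi(s)=\xi+(\cos s-1)\,\xi^\gamma+\sin s\;\tilde\xi^\gamma,\qquad0\leq s\leq\tfrac\pi2,
$$
and let $\tau^\gamma(s)\in\cS$ be the corresponding boundary spins. Almost surely, this path makes finitely many flips, one spin at a time, because the groups of level zero act independently on single sites. To a flip at a site $k$ we attach the function $\theta_k$ of the current configuration. Let $\ell_\gamma(z)$ be the sum of these functions over all the flips, and define
$$
e_\gamma(z)=\min\left\{\ell_\gamma(z)^2,\ \omega(z,\hat B_\gamma)\right\},\qquad
\cE(z)=\sum_\gamma\E\,e_\gamma(z),\qquad
S(r)=\frac1L\int_{-L/4}^{L/4}\cE(x+ir)\,dx .
$$
The functions $\ell_\gamma$, $e_\gamma$ and $\cE$ have the Harnack property. In particular, $S$ is continuous and
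\begin{equation}
\label{eq: crude}
S(R)\geq(r/R)^CS(r),\qquad r\leq R .
\end{equation}
By Lemmas \ref{lem: pde} and \ref{lem: local}, and by the Efron--Stein inequality,
\begin{equation}
\label{eq: ES}
\sup_s|\psi_{\tau^\gamma(s)}(z)-\psi_\tau(z)|^2\leq Ce_\gamma(z),\qquad\E|\psi_\tau(z)-\E\psi_\tau(z)|^2\leq C\cE(z).
\end{equation}

We will show that $S$ decays more slowly than any power. Call a scale $r$ \emph{biased} if $|\E\psi_\tau(x+ir)|>\eps/60$ for some $|x|\leq L/2$.

\begin{lemma}
\label{lem: biased}
There is a constant $N=N(\eps)\geq1$ such that the biased scales in $[1,\frac L{4N}]$ are covered by at most $C$ intervals of the form $[2^n,2^{n+1}]$.
\end{lemma}

\begin{proof}
Let $1\leq r\leq\frac L{4N}$ and $|x|\leq L/2$. Choose $x'\in x+\Z$ with $L-Nr-1\leq x'\leq L-Nr$. Both $x$ and $x'$ are at distance at least $Nr$ from $\R\setminus[-L,L]$. The stationarity of $\xi$ and (\ref{eq: window}) give
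$$
|\E\psi_\tau(x+ir)-\E\psi_\tau(x'+ir)|\leq C_0N^{-1/2}
$$
with an absolute constant $C_0$. Let $\tau^0$ denote the boundary spins at zero bias. The symmetry $\xi\mapsto-\xi$ and (\ref{eq: window}) with the minus sign give $|\E\psi_{\tau^0}(x'+ir)|\leq C_0N^{-1/2}$. We fix $N$ so that $2C_0N^{-1/2}\leq\eps/120$.

As the bias increases from $0$ to $t$, the sequence $\tau^0$ turns into $\tau$ by upward flips. Let $\lambda(r)$ be the sum of $\theta_k(L+ir)$ over these flips. By Lemma \ref{lem: pde}, $|\psi_\tau-\psi_{\tau^0}|(x'+ir)\leq C\lambda(r)$. Hence $\E\lambda\geq c$ at every biased scale, and by the Harnack property, on the whole dyadic interval containing it. But Proposition \ref{prop: compare} gives
$$
\int_1^\infty\E\lambda(r)\,\frac{dr}r\leq C\,\E[T_L(\tau)-T_L(\tau^0)]=C\,\Theta_L(t)\leq CM,
$$
which bounds the number of such intervals.
\end{proof}

Put $R_*=\frac L{16N}$.

\begin{lemma}
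\label{lem: persist}
Let $1\leq r_0\leq R\leq R_*$, and suppose that no scale in $[r_0,4R]$ is biased. If $L$ is large enough, then
$$
S(R)\geq(\log L)^{-C}\left(\frac{r_0}R\right)^{2\eps}S(r_0).
$$
\end{lemma}

\begin{proof}
Choose $r\in[r_0,R]$ maximizing $r^\eps S(r)$, and put $r_1=r(\log L)^{2/\eps}$. We have $S(r)\geq(r_0/r)^\eps S(r_0)$, so it is enough to prove that
\begin{equation}
\label{eq: goal}
S(R)\geq(\log L)^{-C}(r/R)^{2\eps}S(r).
\end{equation}
If $r_1>R/2$, this follows from (\ref{eq: crude}). Assume that $r_1\leq R/2$. The choice of $r$ gives
\begin{equation}
\label{eq: tail}
\int_{r_1}^RS(y)\,\frac{dy}y\leq\frac{S(r)}{\eps(\log L)^2}.
\end{equation}

For a group $\gamma$, let $X_\gamma$ be the random set of $x\in[-\frac L4,\frac L4]$ such that $|\psi_{\tau^\gamma(s)}|\leq\eps/10$ on $\Gamma(x;r_1,R)$ for all $s$. By (\ref{eq: psi}), this region contains a deterministic net, with at most $C$ points in each dyadic range of heights, with the following property: if $x\notin X_\gamma$, then $\sup_s|\psi_{\tau^\gamma(s)}(z)|>\eps/20$ at some point $z$ of the net. At these points $|\E\psi_\tau(z)|\leq\eps/60$, by assumption. Thus (\ref{eq: ES}) and Chebyshev's inequality bound the probability of each such event by $C\cE(z)$. Summing over the net and using the Harnack property,
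\begin{equation}
\label{eq: bad}
\P(x\notin X_\gamma)\leq C\int_{r_1}^R\cE(x+iy)\,\frac{dy}y,\qquad|x|\leq L/4 .
\end{equation}

Fix $|x_0|\leq L/4$ and let $X=X_\gamma\cap[x_0-\frac R4,x_0+\frac R4]$. To each flip of the path $\tau^\gamma$, we apply Lemma \ref{lem: transport} between the heights $r_1$ and $R$, and the Harnack property between $r$ and $r_1$. This gives
$$
\theta_k(x_0+iR)\geq\left(\frac\chi R\int_X\theta_k^2(x+ir)\,dx\right)^{1/2},\qquad\chi=(\log L)^{-C}(r/R)^{2\eps}.
$$
The set $X$ is the same for all the flips, so Minkowski's inequality gives this bound with $\ell_\gamma$ in place of $\theta_k$. The Poisson formula in the half-plane $\{y>r\}$ also gives $\omega(x_0+iR,\hat B_\gamma)\geq\frac cR\int_X\omega(x+ir,\hat B_\gamma)dx$. Consequently,
$$
e_\gamma(x_0+iR)\geq\frac{c\chi}R\int_Xe_\gamma(x+ir)\,dx .
$$
Integrating over $x_0$, taking expectations and summing over $\gamma$, we get
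$$
S(R)\geq\frac{c\chi}L\int_{-L/4}^{L/4}\sum_\gamma\E\left[e_\gamma(x+ir)\one_{x\in X_\gamma}\right]dx .
$$
By the definition of $e_\gamma$, removing the indicator changes the expectation by at most $\omega(x+ir,\hat B_\gamma)\,\P(x\notin X_\gamma)$. Therefore (\ref{eq: overlap}) and (\ref{eq: bad}) yield
$$
S(R)\geq c\chi\left(S(r)-C\log L\int_{r_1}^RS(y)\,\frac{dy}y\right).
$$
By (\ref{eq: tail}), the bracket is at least $S(r)/2$ for large $L$, and (\ref{eq: goal}) follows.
\end{proof}

\begin{lemma}
\label{lem: top}
One has $S(R_*)\leq CL^{-\alpha/2}(\log L)\,\Theta'_L(t)$.
\end{lemma}

\begin{proof}
Let $z=x+iR_*$ with $|x|\leq L/4$, and let $\gamma$ have level $n$. Proposition \ref{prop: compare} and the Harnack property give $\theta_k(z)\leq C\pa_kT_L$ for all $|k|\leq L$. For each $s$, the vector $\xi(s)$ has the law of $\xi$, and its derivative in $s$ is independent of it and has the law of $\xi^\gamma$. Rice's formula for weighted level crossings (see \cite[Chapter 6]{AzW}) therefore reads
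\begin{align*}
\E\,\ell_\gamma(z)&=\frac\pi2\,\varphi(t)\sum_{k\in B_\gamma}\E|\xi_k^\gamma|\cdot\E[\theta_k(z)\mid\xi_k=-t]\\
&\leq C2^{-na/2}\varphi(t)\sum_{k\in B_\gamma}\E[\pa_kT_L\mid\xi_k=-t].
\end{align*}
Here the weight of a crossing depends only on the signs of the other coordinates, which are almost surely constant near the crossing time. Next,
$$
e_\gamma(z)\leq\omega(z,\hat B_\gamma)^{1/2}\ell_\gamma(z)\leq C(2^n/L)^{1/2}\ell_\gamma(z).
$$
Summing over the groups and using (\ref{eq: russo}), we obtain
$$
\cE(z)\leq C\,\Theta'_L(t)\,L^{-1/2}\sum_{1\leq2^n\leq2L}2^{n(1-a)/2}\leq C\,\Theta_L'(t)\,L^{-\alpha/2}\log L .
$$
Averaging over $x$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Resampling the level zero group at a site $k$ flips $\tau_k$ with probability at least $c$, uniformly in $t\in[0,1]$. By the third clause of Lemma \ref{lem: pde}, it follows that $S(1)\geq c$.

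For each interval $[2^n,2^{n+1}]$ of Lemma \ref{lem: biased}, remove $(2^{n-3},2^{n+2})$ from $[1,R_*]$. What remains is a union of at most $C$ intervals, to each of which Lemma \ref{lem: persist} applies. Across the removed intervals we use (\ref{eq: crude}). Multiplying these estimates gives
$$
S(R_*)\geq(\log L)^{-C}L^{-2\eps}.
$$
Together with Lemma \ref{lem: top}, this proves (\ref{eq: lower}), provided that $\eps<\eta/2$.

To prove (\ref{eq: upper}), let $\Xi=\sum_{|k|\leq L}\xi_k$ and apply (\ref{eq: russo}) with $h_k=\E\,\xi_k\Xi$. By the Cameron--Martin formula, the left-hand side equals $\E[T_L\Xi]$. Put $\Sigma=\sum_{n=0}^LK(n)$. Then $h_k\geq\Sigma$, $\Var\Xi\leq CL\Sigma$ and $\Sigma\geq cL^{1-\alpha}$. By (\ref{eq: dT}) and (\ref{eq: logL}),
$$
\Sigma\,\Theta'_L(t)\leq\E[T_L\Xi]\leq C\sqrt{L\Sigma}\,\log L,
$$
which is (\ref{eq: upper}).

Finally, (\ref{eq: upper}) gives $\Theta_L(t)\leq CtL^{\alpha/2}\log L$, and so $L_M(t)\geq t^{-2/\alpha+o(1)}$. By (\ref{eq: lower}), $\Theta_L(t)\geq\min\{M,\,tL^{\alpha/2-\eta}\}$ for $t\leq1$ and $L\geq L_0$. As $\eta$ is arbitrary, $L_M(t)\leq t^{-2/\alpha+o(1)}$.
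\end{proof}

\section{Surface magnetization}
\label{sec: mag}

In this section $t=0$. Let $o=\frac{1+i}2$, a neighbor of the boundary vertex $0$, and let
$$
m(L)=\E\,\langle\sigma_o\rangle_L^{\tau,+}.
$$
By symmetry, $2m(L)$ is the mean change of the magnetization at $o$ when the three distant sides of the box are switched from minus to plus. It is the boundary counterpart of the order parameter studied for the random field Ising model in \cite{AP}.

\begin{corollary}
\label{cor: mag}
Under the assumption (\ref{eq: cov}), $m(L)=L^{-1+\frac\alpha2+o(1)}$ as $L\to\infty$.
\end{corollary}

\begin{proof}
We first find the exponent of $\tilde m(L)=\E[\pa_0T_L\mid\xi_0=0]$. By FKG and the Markov property, the right-hand side of (\ref{eq: dT}) decreases when the box is enlarged. So $\tilde m$ is non-increasing, and (\ref{eq: russo}) and stationarity give
$$
cL\,\tilde m(2L)\leq\Theta'_L(0)\leq C+C\sum_{l=1}^L\tilde m(l).
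$$
Theorem \ref{thm: main} shows that $\Theta_L'(0)=L^{\alpha/2+o(1)}$. The left inequality then gives $\tilde m(L)\leq L^{-1+\alpha/2+o(1)}$. Hence, for any $\eps>0$, the terms with $l\leq L^{1-\eps}$ are negligible in the right inequality, and by monotonicity $L\,\tilde m(\lfloor L^{1-\eps}\rfloor)\geq L^{\alpha/2-o(1)}$. Letting $\eps\to0$, we conclude that $\tilde m(L)=L^{-1+\alpha/2+o(1)}$.

To remove the conditioning, we use two facts proved in the Appendix:
\begin{gather}
\label{eq: equiv}
\pa_0T_L(\tau)\asymp\sum_{u\sim0}\left(\langle\sigma_u\rangle_L^{\tau,+}-\langle\sigma_u\rangle_L^{\tau,-}\right),\\
\label{eq: finite}
\pa_0T_L(\tau')\leq C_n\,\pa_0T_L(\tau)\quad\text{if }\tau\text{ and }\tau'\text{ agree outside }[-n,n].
\end{gather}
The first one, with the spin flip and reflection symmetries, gives $\E\,\pa_0T_L\asymp m(L)$. The variable $\pa_0T_L$ does not depend on $\xi_0$, and the conditional variance of $\xi_0$ given the other coordinates is at least $\kappa_1$. Its conditional density is therefore bounded, and $\tilde m(L)\leq Cm(L)$.

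For the converse, fix $\eps>0$. Given $(\xi_j)_{|j|>n}$, the variable $\xi_0$ is Gaussian with variance in $[\kappa_1,K(0)]$ and with some mean $U_n$. The terms with $l\leq n$ in the expansion (\ref{eq: tents}) of $\xi_0$ are independent of $(\xi_j)_{|j|>n}$, so $\Var U_n\leq Cn^{-a}$. Fix $n$ so large that $\Var U_n\leq\kappa_1\eps/2$. Then $\P(U_n^2>2\kappa_1\eps\log L)\leq2L^{-2}$. Let $Q$ be the value of $\pa_0T_L$ after the spins in $[-n,n]$ are set to $+1$. It is a bounded function of $(\xi_j)_{|j|>n}$, and it is comparable to $\pa_0T_L$ by (\ref{eq: finite}). Thus
$$
\tilde m(L)\geq c_n\E\left[Q\,e^{-U_n^2/(2\kappa_1)}\right]\geq c_nL^{-\eps}\left(\E Q-CL^{-2}\right).
$$
Since $\E Q\geq c_nm(L)$, we get $m(L)\leq C_n(L^\eps\tilde m(L)+L^{-2})$, which completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of (\ref{eq: pf})]
On a finite cylinder, the low-temperature expansion identifies $Z(S)$ with the correlation of the spins of $S$ in the Kramers--Wannier dual model. These spins lie on one face of a planar graph, so the correlation is the Pfaffian of the two-point functions \cite{GBK}. It remains to compute $Z(\{0,n\})$.

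Let $N$ be the circumference, and let $V(\sigma,\sigma')=\prod_je^{\beta\sigma'_j(\sigma_j+\sigma_{j+1})}$ be the transfer matrix between two consecutive rows. As the height tends to infinity, the partition function, viewed as a function of $\tau$, becomes proportional to the Perron--Frobenius vector of $VV^T$. As observed in \cite{SM}, this matrix commutes with the Hamiltonian
$$
\mathcal H=-\sum_j\left(\sigma_j^z\sigma_{j+1}^z+\sigma_j^x\right)
$$
of the critical quantum Ising chain. Indeed, using $e^{-2\beta\sigma\sigma'}=\sqrt2-\sigma\sigma'$, one finds
$$
\frac{(\mathcal HV)(\sigma,\sigma')}{V(\sigma,\sigma')}=-2N-\sum_j\sigma_j\sigma_{j+1}-\sum_j\sigma'_j\sigma'_{j+1}+\sqrt2\sum_j\sigma'_j(\sigma_j+\sigma_{j+1}),
$$
and the same expression for $V\mathcal H$. The Perron--Frobenius vector is thus a positive eigenvector of $\mathcal H$, that is, its ground state.

In terms of walls, $\mathcal H$ is again the critical Ising chain, restricted to its even sector, and the walls are its Jordan--Wigner fermions. In the ground state \cite{Pfeuty}, the momenta $\pm p$, with $p\in\frac{2\pi}N(\Z+\frac12)\cap(0,\pi)$, are occupied in pairs, with relative amplitude $\tan\frac{\pi-p}4$. Hence, for $0<n<N$,
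$$
Z(\{0,n\})=\frac2N\sum_p\tan\frac{\pi-p}4\,\sin(np),
$$
which tends to $A_n$. The same correlations appear, in another form, in Galashin's formula for regular polygons \cite{Galashin}.
\end{proof}

\begin{proof}[Proof of (\ref{eq: logL})]
Since $T_L$ is odd and increasing, it suffices to treat $\tau\equiv+1$. By duality, $e^{-T_L}$ is then the correlation of the two spins at the bottom corners of the dual box, with free boundary conditions. This is the probability that these corners are connected in the critical FK-Ising model. By \cite{DHN}, a rectangle of a fixed shape is crossed with probability bounded from below, uniformly in its size and in the boundary conditions. The two corners can be joined by crossings of $O(\log L)$ such rectangles, of geometrically varying sizes, together with a bounded number of edges. The FKG inequality gives $e^{-T_L}\geq L^{-C}$.
\end{proof}

\begin{proof}[Proof of (\ref{eq: equiv}) and (\ref{eq: finite})]
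Let $\sigma$ and $\sigma'$ be independent samples of $\langle\cdot\rangle_L^{\tau,+}$ and $\langle\cdot\rangle_L^{\tau,-}$. Given $\sigma+\sigma'$, the field $\frac12(\sigma-\sigma')$ on the set $\{\sigma\neq\sigma'\}$ is an Ising model with coupling $2\beta$, with plus spins on the three distant sides and with no other field. Thus the conditional expectation of $\sigma_u-\sigma'_u$ is non-negative and does not depend on $\tau$. Changing one spin of $\tau$ multiplies the probability of each value of $\sigma+\sigma'$ by a factor bounded from above and from below. Therefore it changes $\langle\sigma_u\rangle_L^{\tau,+}-\langle\sigma_u\rangle_L^{\tau,-}$ by such a factor as well.

It is now enough to prove (\ref{eq: equiv}) when $\tau_0=-1$, and (\ref{eq: finite}) will follow. Couple the two measures monotonically. The difference between the two values of $Y_0$ is then comparable to $\sum_{u\sim0}(\sigma_u-\sigma'_u)$. Since $e^{-4\beta}\leq Y_0\leq e^{4\beta}$, the claim follows from (\ref{eq: dT}).
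\end{proof}

\end{document}
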